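\documentclass[11pt,a4paper,twoside,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
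\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}

\title[Hyperbolic monodromy and Chow motives]{Hyperbolic monodromy and the Chow motives of hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Beauville's weak splitting conjecture for the crepant resolutions of all projective singular OG6 varieties. Unless the N\'eron--Severi space is a hyperbolic plane, we also lift the action of the N\'eron--Severi Lie algebra to their Chow motives. Both results follow from a criterion, valid in every deformation type, which asks for finite-dimensionality only of the motive of one exceptional divisor.
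\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main result}
Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$. Beauville's \emph{weak splitting conjecture} \cite{Bea07} says that the subring of $\CH^*(X)_\Q$ generated by divisors injects into cohomology. Oberdieck \cite{Obe21} proposed a stronger statement. Let $\g$ be the Lie algebra generated by the Lefschetz operators of divisor classes and their duals. The action of $\g$ on cohomology should lift to correspondences modulo rational equivalence, with the Lefschetz operators lifting to intersection with divisors.

We prove these statements for a class of O'Grady sixfolds. By an \emph{OG6-resolution} we mean the crepant resolution of a projective locally trivial deformation of O'Grady's singular six-dimensional moduli space; see Section~\ref{sec:og6}.

\begin{alphthm}\label{thm:og6}
Let $X$ be a projective hyper-K\"ahler sixfold birational to an OG6-resolution.
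\begin{enumerate}
\item The subring of $\CH^*(X)_\Q$ generated by divisors injects into $H^*(X,\Q)$.
\item If $\NS(X)_\Q$ is not a hyperbolic plane, the action of $\g$ lifts to the Chow motive $\h(X)$. It gives a Chow--K\"unneth decomposition $\h(X)=\bigoplus\h^i(X)$ for which intersection with any divisor is homogeneous of degree two, and $\h^i(X)$ is finite-dimensional for $i\neq6$.
\end{enumerate}
\end{alphthm}

Weak splitting is known for K3 surfaces \cite{BV04}, their Hilbert schemes \cite{MN22}, generalized Kummer varieties \cite{Fu15}, and all sixfolds of Kummer type \cite[Theorem~12.2]{FF26}. Rie{\ss} \cite{Rie16} derived it from the existence of a rational Lagrangian fibration. The SYZ conjecture having been proved \cite{EM26}, the remaining difficulty lies with N\'eron--Severi lattices that do not represent zero. OG6-resolutions come in four-dimensional families indexed by a degree $2d$. A very general member has $\NS(X)_\Q\simeq\langle2d\rangle\oplus\langle-2\rangle$, so it has no rational Lagrangian fibration unless $d$ is a square.

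The Lie algebra action was constructed for Hilbert schemes of K3 surfaces in \cite{Obe21}, using Nakajima operators; see also \cite{NOY21,Kre20}. For OG6-resolutions, Floccari and Fu \cite{FF25} proved the Hodge conjecture, and Floccari \cite{Flo23} computed the Chow motive of those that are moduli spaces of sheaves on an abelian surface.

Theorem~\ref{thm:og6} is an application of the following criterion. A \emph{divisorial contraction} of $X$ is a birational morphism onto a normal projective variety, of relative Picard number one, whose exceptional locus is a prime divisor. Finite-dimensionality is meant in the sense of Kimura \cite{Kim05}.

\begin{alphthm}\label{thm:criterion}
Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$. Suppose that $\NS(X)_\Q$ has dimension at least two and is not a hyperbolic plane, and that one of the following holds:
\begin{itemize}
\item[(a)] $X$ has a divisorial contraction whose exceptional divisor is the image of a smooth projective variety with finite-dimensional motive;
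\item[(b)] $\h(X)$ is finite-dimensional.
\end{itemize}
Then $X$ has the weak splitting property. If moreover $X$ satisfies the Lefschetz standard conjecture, then:
\begin{enumerate}
\item there is a graded homomorphism of Lie algebras $s\colon\g\to\CH^*(X\times X)_\Q$ lifting the action on cohomology, which sends the Lefschetz operator of every $a\in\NS(X)_\Q$ to $\Delta_*a$;
\item there is a Chow--K\"unneth decomposition in which intersection with any divisor maps $\h^i(X)$ to $\h^{i+2}(X)(1)$, and $\h^i(X)$ is finite-dimensional for $i\neq 2n$;
\item $a^k\colon\h^{2n-k}(X)\to\h^{2n+k}(X)(k)$ is an isomorphism for every $k\ge0$ and every $a\in\NS(X)_\Q$ of nonzero square.
\end{enumerate}
\end{alphthm}

Under (a), the motive of $X$ itself is not assumed to be finite-dimensional, and this is why Theorem~\ref{thm:og6} is unconditional. We do not settle either conjecture in general, nor for all manifolds of OG6 type. The method also says nothing about the Lie algebra in Picard number one.

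\subsection*{The geometric input}
Rie{\ss} \cite{Rie14} compared the Chow rings of birational hyper-K\"ahler manifolds by exhibiting them as special fibers of two families that agree over a punctured curve. Wu \cite{Wu26} calls such a pair of families an \emph{H-relation}, and shows that it gives an equivalence of commutative algebras in the stable motivic homotopy category. We use H-relations from $X$ to itself.

\begin{alphthm}\label{thm:transport}
Let $f\colon H^2(X,\Z)\to H^2(X',\Z)$ be a parallel transport operator between projective hyper-K\"ahler manifolds which is a Hodge isometry. Then $f$ is induced by an H-relation, and hence by an isomorphism of algebras $\h(X)\simeq\h(X')$.
\end{alphthm}

The ideas behind Theorem~\ref{thm:transport} are due to Huybrechts \cite{Huy99} and Rie{\ss} \cite{Rie14,Rie16}. We include a proof of the form we need.

\subsection*{Summary of the proof}
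An anisotropic plane of signature $(1,1)$ in $\NS(X)_\Q$ carries an isometry of infinite order, which multiplies an irrational isotropic class $D$ by some $\lambda>1$. By Theorem~\ref{thm:transport}, a power of it acts on the Chow ring, and we replace the isometry by that power. The cycle $D^{n+1}$ then has eigenvalue $\lambda^{n+1}$, whereas the spectral radius on cohomology is only $\lambda^n$. The latter bound is the one found by Oguiso \cite{Ogu09} for automorphisms.

The reflection in an exceptional divisor $E$ differs from the identity by a cycle on $E\times E$. Writing a hyperbolic operator as a product of two conjugates of this reflection, we bring it within reach of Kimura's nilpotence theorem. It then has no eigenvalues on Chow groups beyond those on cohomology, so $D^{n+1}=0$. Products of reflections have been used in a different way for Bloch's conjecture; see \cite{CL26}.

The logarithms of the hyperbolic operators lift $\so(\NS(X)_\Q)$ to correspondences. The obstructions to extending this lift to $\g$ are therefore invariant under $\so(\NS(X)_\Q)$, and they vanish by a theorem of Kostant.

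\section{Preliminaries}\label{sec:prelim}

We work over $\C$, with rational Chow groups and contravariant Chow motives. Throughout, $X$ is a projective irreducible holomorphic symplectic manifold of dimension $2n$, and $q$ is its Beauville--Bogomolov form. Put $N=\NS(X)_\Q=\CH^1(X)$ and $\rho=\dim N$. The form $q$ has signature $(1,\rho-1)$ on $N$.

Correspondences form a graded algebra under composition,
\[
\sA=\bigoplus_k\sA_k,\qquad \sA_k=\Hom(\h(X),\h(X)(k))=\CH^{2n+k}(X\times X),
\]
with a homomorphism $\cl\colon\sA\to\End H^*(X,\Q)$. For $a\in N$, put $e_a=\Delta_*a\in\sA_1$. These elements commute with one another. The small diagonal makes $\h(X)$ a commutative algebra. An automorphism $\gamma$ of this algebra acts by graded ring automorphisms on Chow groups and on cohomology, and satisfies
\begin{equation}\label{eq:conj}
\gamma e_a\gamma^{-1}=e_{\gamma a}.
\end{equation}

For $a\in H^2(X,\Q)$, let $L_a$ be cup product with $a$, and let $\Lambda_a$ be its dual Lefschetz operator when $q(a)\neq0$. Let $\theta$ act on $H^i(X,\Q)$ by $i-2n$. The Lefschetz standard conjecture says that $\Lambda_a\in\cl(\sA)$ for all ample $a$. We use the following results.

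\begin{enumerate}
\item[(P1)] \cite{LL97,Ver96} The operators $L_a$ and $\Lambda_a$ generate a Lie algebra isomorphic to $\so(H^2(X,\Q)\oplus U)$, where $U$ is a hyperbolic plane. Its subalgebra $\so(H^2(X,\Q))$ acts by degree-preserving derivations, and by the standard representation on $H^2$. The element acting by $1,0,-1$ on $H^{2,0},H^{1,1},H^{0,2}$ acts on $H^{i,j}$ by $(i-j)/2$. The ample classes alone generate $\g\simeq\so(N\oplus U)$, with grading
\[
\g=\g_{-1}\oplus\g_0\oplus\g_1,\qquad \g_0=\m\oplus\Q\theta,\quad \m=\so(N),\qquad \g_1=\n=\{L_a\mid a\in N\}.
\]
\item[(P2)] \cite[Proposition~2.1]{Bea07} Weak splitting holds for $X$ if and only if $D^{n+1}=0$ in $\CH^{n+1}(X)_\C$ for all $D\in N_\C$ with $q(D)=0$.
\item[(P3)] \cite{Ver13}, \cite[Theorem~1.3]{Mar11} The monodromy group has finite index in $\mathrm O(H^2(X,\Z))$. A parallel transport Hodge isometry preserves positive cones. If it maps some K\"ahler class to a K\"ahler class, it is induced by an isomorphism.
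\end{enumerate}

\begin{defn}[\cite{Wu26}]
An \emph{H-relation} between smooth projective varieties $X_1$ and $X_2$ is a pair of smooth proper algebraic spaces $\cX_1,\cX_2$ over a smooth pointed curve $(C,0)$, with fibers $X_1,X_2$ at $0$, together with an isomorphism between them over $C\setminus\{0\}$.
\end{defn}

Let $Z$ be the special fiber of the closure of the graph of this isomorphism. Specialization commutes with intersection products and composition of correspondences. Hence $Z$ is an isomorphism of algebras $\h(X_1)\simeq\h(X_2)$; see \cite[\S\S2--3]{Rie14} and \cite[Theorem~4.16(iv)]{FV20}. On cohomology it acts by parallel transport through the two families.

\section{Specialization}\label{sec:specialization}

We write $\mathbb D$ for a small disc around the marked point of a curve, and $\mathbb D^*$ for the punctured disc. We shrink both the curve and the disc without comment.

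\begin{lem}\label{lem:algebraize}
Let $\cY\to C$ be a flat projective family which is smooth, with connected fibers, over $C\setminus\{0\}$. For $i=1,2$, let $\cX_i\to\mathbb D$ be a smooth proper holomorphic family with projective central fiber $X_i$. Suppose given bimeromorphic maps $\cX_i\dashrightarrow\cY|_{\mathbb D}$ over $\mathbb D$ which are isomorphisms over $\mathbb D^*$. Then these data are the restriction to $\mathbb D$ of an H-relation between $X_1$ and $X_2$.
\end{lem}

\begin{proof}
Extend $\cY$ to a projective variety $\overline\cY$ over the completion $\overline C$, nonsingular outside the fiber over $0$. Replace the part of $\overline\cY$ over $\mathbb D$ by $\cX_i$, gluing over $\mathbb D^*$. This gives a compact complex manifold over $\overline C$ which is bimeromorphic to $\overline\cY$, hence Moishezon. By \cite[Theorem~7.3]{Art70}, Moishezon spaces and their holomorphic maps are algebraic spaces and their morphisms. The same applies to the graph of the bimeromorphic map. Now restrict to $C$.
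\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
Let $H$ be very ample on $X$. If $\rho=1$, then $f(H)$ is ample and (P3) gives an isomorphism inducing $f$. Assume that $\rho\ge2$.

The Hilbert scheme of $X$, embedded by $|H|$, is smooth at $[X]$. Its germ is smooth over the deformation space of $(X,H)$. Choose a smooth curve $C$ through $[X]$, transverse to each of the countably many Noether--Lefschetz hypersurfaces through this point. We obtain a projective family $\cX\to C$ whose very general fiber over $\mathbb D$ has Picard number one.

By the local Torelli theorem, there is a family $\cX'\to\mathbb D$ with central fiber $X'$ such that the flat extension $f_t\colon H^2(X_t,\Z)\to H^2(X'_t,\Z)$ of $f$ is a Hodge isometry for every $t$. The class $f(H)$ extends to a line bundle $\mathcal L$ on $\cX'$. For very general $t$, the manifold $X'_t$ is projective by Huybrechts's criterion \cite{Huy99}, and it has Picard number one. So $\mathcal L_t$ is ample, and (P3) gives an isomorphism $X_t\simeq X'_t$ inducing $f_t$. In particular $\mathcal L_t$ is very ample.

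The direct image of $\mathcal L$ is a free module on $\mathbb D$, and it defines a meromorphic map $\cX'\dashrightarrow\PP^M\times\mathbb D$, where $M=h^0(X,H)-1$. The parameters at which this map fails to be an embedding lie in a proper analytic subset. We may thus assume that it is an embedding over $\mathbb D^*$. The family $\cX$ and the closure of the image of $\cX'$ give holomorphic maps $\eta,\eta'\colon\mathbb D\to\Hilb(\PP^M)$. Consider
\[
T=\{(t,A)\in\mathbb D^*\times\mathrm{PGL}_{M+1}\mid A\eta(t)=\eta'(t)\}.
\]
The action on the Hilbert scheme is algebraic, so $T$ is Zariski open in a closed analytic subset of $\mathbb D\times\PP(\End\C^{M+1})$. It has finite fibers over $\mathbb D^*$, and we may assume that it has finitely many irreducible components. The induced map on $H^2$ is constant on each component. Since $f_t$ is realized for uncountably many $t$, some component dominating $\mathbb D$ realizes $f$.

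Normalize a branch of its closure above $t=0$. After a finite base change of $C$, this gives a meromorphic family of projective transformations. It defines a bimeromorphic map $\cX|_{\mathbb D}\dashrightarrow\cX'$ which is an isomorphism over $\mathbb D^*$ and induces $f_t$. Lemma~\ref{lem:algebraize} completes the proof.
\end{proof}

For a reflection we also need to know where the correspondence is supported.

\begin{prop}[Reflections]\label{prop:reflection}
Let $\pi\colon X\to Y$ be a divisorial contraction with exceptional divisor $E$. There is an algebra automorphism $r$ of $\h(X)$ which acts on $H^2(X,\Q)$ as the reflection in $E$, and such that $r-1$ is represented by a cycle on $E\times E$.
\end{prop}

\begin{proof}
By \cite[Theorem~2.2]{Nam01}, there is a finite surjective map $\Def(X)\to\Def(Y)$ of Kuranishi spaces, and $\pi$ deforms to birational morphisms $\pi_t\colon X_t\to Y_t$. By \cite[Theorem~1.4]{Mar10}, this map is the quotient by an involution $\iota$. When $Y_t$ is smooth, $\pi_t$ is an isomorphism, because $K_{X_t}$ is trivial. The resulting isomorphism $X_t\simeq X_{\iota(t)}$ acts on $H^2$ as the reflection in $E$.

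Embed $Y$ by a sufficiently ample line bundle $A$. Over the deformation space of $(X,\pi^*A)$, the bundle $A$ and its sections extend to $Y_t$. At a very general point of this space $X_t$ has Picard number one, so $X_t\simeq Y_t$. Thus $[Y]$ is a limit of smooth varieties in its Hilbert scheme. Choose a projective smoothing $\cY\to C$ of $Y$. After a finite base change, its classifying map $\mathbb D\to\Def(Y)$ lifts to $\Def(X)$.

This lift and its composite with $\iota$ give two families $\cX_1,\cX_2$ with central fiber $X$. Both map to $\cY|_{\mathbb D}$, isomorphically over $\mathbb D^*$ and near $X\setminus E$. Lemma~\ref{lem:algebraize} gives an H-relation; let $r$ be its correspondence. The closure of the graph lies in $\cX_1\times_\cY\cX_2$. Its special fiber is therefore supported on $X\times_YX\subset\Delta\cup(E\times E)$, and contains $\Delta$ with multiplicity one.
\end{proof}

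\section{Hyperbolic automorphisms}\label{sec:hyperbolic}

Let $\sK_k\subset\sA_k$ be the subspace of morphisms that factor through a finite-dimensional motive. Then $\sK=\bigoplus\sK_k$ is a two-sided ideal of $\sA$.

\begin{lem}\label{lem:finite}
Let $\sB\subset\sK$ be a subalgebra, not necessarily unital, generated by finitely many homogeneous elements. Then $\sB$ is finite-dimensional and the ideal $\sJ=\sB\cap\ker(\cl)$ is nilpotent.
\end{lem}

\begin{proof}
Let $M$ be a finite-dimensional motive. Put $\mathsf E=\bigoplus_k\Hom(M,M(k))$, and let $\mathsf I\subset\mathsf E$ be the ideal of homologically trivial elements. There is a $d$ with $\mathsf E_k=0$ for $|k|>d$. There is an $l$ with $\mathsf I_0^l=0$, by \cite[Proposition~7.5]{Kim05} and \cite[Proposition~9.1.14]{AK02}.

Suppose a product of $(2d+1)l$ homogeneous elements of $\mathsf I$ were nonzero. The degrees of its initial segments lie in $[-d,d]$, so one value occurs $l+1$ times. The product then contains $l$ consecutive blocks belonging to $\mathsf I_0$, a contradiction. Hence $\mathsf I$ is nilpotent. It has finite codimension, so every finitely generated subalgebra of $\mathsf E$ is finite-dimensional.

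Take for $M$ the direct sum of motives through which the generators of $\sB$ factor. Allowing Tate twists, the generators can be written $bp_ia$, where $a\colon\h(X)\to M$, $b$ maps $M$ to a sum of twists of $\h(X)$, and the $p_i\in\mathsf E$ are the projectors onto the summands. Then $\sB\subset b\mathsf E'a$, where $\mathsf E'$ is generated by $ab$ and the $p_i$. So $\sB$ is finite-dimensional. Finally, for $u_i=bx_ia\in\sJ$ we have
\[
u_1u_2\cdots u_{2j+1}=b\,x_1(au_2b)\,x_3(au_4b)\cdots x_{2j+1}\,a .
\]
Each $au_ib$ lies in $\mathsf I$, so this product vanishes for large $j$.
\end{proof}

Let $P\subset N$ be an anisotropic plane of signature $(1,1)$, and let $D_+,D_-$ span the two isotropic lines of $P_\R$. Define $\xi_P\in\m_\R$ by $\xi_PD_\pm=\pm D_\pm$ and $\xi_P|_{P^\perp}=0$. By (P1), $\xi_P$ acts on all of $H^*(X,\R)$.

\begin{defn}
An algebra automorphism $\gamma$ of $\h(X)$ is \emph{hyperbolic along $P$, with multiplier $\lambda>1$,} if it acts on $H^2(X,\R)$ as $\exp((\log\lambda)\xi_P)$.
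\end{defn}

\begin{lem}\label{lem:existence}
For every such $P$, there is an automorphism that is hyperbolic along $P$.
\end{lem}

\begin{proof}
Pell's equation gives an isometry of infinite order of the lattice $P\cap H^2(X,\Z)$. Some power acts trivially on the discriminant group, and so extends to $H^2(X,\Z)$ by the identity on $P^\perp$. By (P3), a further power is a monodromy operator. It is a Hodge isometry because $H^{2,0}\subset P_\C^\perp$. After squaring, and inverting if necessary, it has the required form. Apply Theorem~\ref{thm:transport}.
\end{proof}

\begin{lem}\label{lem:spectrum}
Let $\gamma$ be hyperbolic along $P$ with multiplier $\lambda$, and let $\nu$ be an eigenvalue of $\cl(\gamma)$. Then $\lambda^{-n}\le|\nu|\le\lambda^n$, and $\xi_P$ acts on the generalized $\nu$-eigenspace by the scalar $\log|\nu|/\log\lambda$.
\end{lem}

\begin{proof}
By Witt's theorem, $\xi_P$ is conjugate under $\mathrm{SO}(H^2(X,\C))$ to the Hodge operator in (P1). It is therefore diagonalizable on $H^*(X,\R)$, with eigenvalues in $[-n,n]$. It also commutes with the Hodge operator, since $P\subset H^{1,1}$. Thus $\psi=\exp((\log\lambda)\xi_P)$ is a graded ring automorphism preserving the Hodge decomposition.

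The same is true of $u=\psi^{-1}\cl(\gamma)$, which is the identity on $H^2$. Hence $u$ commutes with all $L_a$ and with $\theta$, so with all $\Lambda_a$, and so with $\xi_P$. It fixes the top power of a K\"ahler class and preserves the Lefschetz decomposition. It is therefore unitary for the Hodge--Riemann inner product. Both assertions follow from $\cl(\gamma)=\psi u$.
\end{proof}

\begin{prop}\label{prop:planes}
Under the hypotheses of Theorem~\ref{thm:criterion}, there are anisotropic planes $P_1,\dots,P_{\rho-1}\subset N$ of signature $(1,1)$ and automorphisms $\gamma_i$ hyperbolic along $P_i$ such that:
\begin{enumerate}
\item the $P_i$ span $N$, and the $\xi_{P_i}$ generate the Lie algebra $\m_\R$;
\item $\gamma_i-1\in\sK$ for all $i$;
\item $e_a\in\sK$ for all $a\in N$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a), let $E$ be the exceptional divisor; then $q(E)<0$. In case (b), let $E\in N$ be any class of negative square. Choose a basis $h_1,\dots,h_{\rho-1}$ of $E^\perp\subset N$ such that $q(h_i)>0$ and $-q(E)q(h_i)$ is not a square. For $\rho=2$, this is possible because $N$ is anisotropic. For $\rho\geq3$, the polynomial $y^2+q(E)q(h)$ is irreducible, and the admissible $h$ are dense in the positive cone of $E^\perp_\R$ by Hilbert's irreducibility theorem.

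Let $P_i$ be spanned by $E$ and $h_i$. Under $\m\simeq\bigwedge^2N$, the element $\xi_{P_i}$ is a nonzero multiple of $E\wedge h_i$. The bracket of $E\wedge h_i$ and $E\wedge h_j$ is $\pm q(E)\,h_i\wedge h_j$. This proves (1).

By Lemma~\ref{lem:existence}, choose $\beta_i$ hyperbolic along $P_i$. In case (b) we have $\sK=\sA$, and we take $\gamma_i=\beta_i$.

In case (a), let $j\colon\widetilde E\to X$ have image $E$, with $\widetilde E$ smooth projective and $\h(\widetilde E)$ finite-dimensional. Let $r$ be as in Proposition~\ref{prop:reflection}. With rational coefficients, every cycle on $E\times E$ is the image of a cycle on $\widetilde E\times\widetilde E$. So $r-1$ factors through $j^*\colon\h(X)\to\h(\widetilde E)$, and lies in $\sK$. Put
\[
\gamma_i=\beta_i\,r\,\beta_i^{-1}\,r .
\]
Then $\gamma_i\equiv1$ modulo $\sK$. The reflection in $E$ exchanges the isotropic lines of $P_{i,\R}$ and fixes $P_i^\perp$. Thus $\gamma_i$ acts on $H^2$ as $\beta_i^2$, and is hyperbolic along $P_i$. This proves (2).

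By \eqref{eq:conj} and (2), the element $e_{\gamma_ia-a}=\gamma_ie_a\gamma_i^{-1}-e_a$ lies in $\sK$ for all $a\in N$. Since $(\gamma_i-1)N=P_i$, statement (3) follows from (1).
\end{proof}

Suppose $\gamma$ is hyperbolic along $P$ with multiplier $\lambda$, and $\gamma-1\in\sK$. By Lemma~\ref{lem:finite}, $\gamma$ satisfies a polynomial equation over $\Q$. For $\nu\in\C$, let $p_\nu\in\C[\gamma]$ be the projector onto its generalized $\nu$-eigenspace. It is zero unless $\nu$ is a root of the minimal polynomial. For $\nu\ne1$, it lies in the non-unital $\C$-algebra generated by $\gamma-1$. Define
\[
x_\gamma=\sum_{\nu\neq1}\frac{\log|\nu|}{\log\lambda}\,p_\nu .
\]

\begin{prop}[Eigenvalues and logarithm]\label{prop:log}
Every eigenvalue $\nu$ of $\gamma$ on $\CH^*(X)_\C$ satisfies $\lambda^{-n}\le|\nu|\le\lambda^n$. Moreover,
\[
\cl(x_\gamma)=\xi_P,\qquad [x_\gamma,e_a]=e_{\xi_Pa}\quad\text{for all }a\in N_\C.
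\]
\end{prop}

\begin{proof}
If $\nu\neq1$ is an eigenvalue on Chow groups, then $p_\nu\neq0$. A nonzero idempotent does not belong to a nilpotent ideal, so $\cl(p_\nu)\neq0$ by Lemma~\ref{lem:finite}. Hence $\nu$ is an eigenvalue on cohomology. Lemma~\ref{lem:spectrum} gives the bound, and also gives $\cl(x_\gamma)=\xi_P$.

For the last formula, we may assume that $\gamma a=\mu a$ with $\mu\in\{\lambda,1,\lambda^{-1}\}$. By \eqref{eq:conj}, $\gamma e_a=\mu e_a\gamma$, and so $e_ap_\nu=p_{\mu\nu}e_ap_\nu$. It follows that
\[
[x_\gamma,e_a]\,p_\nu=\frac{\log\mu}{\log\lambda}\,e_ap_\nu=e_{\xi_Pa}\,p_\nu .
\]
Now sum over $\nu$.
\end{proof}

\section{Weak splitting and the Lie algebra}\label{sec:lie}

In this section $X$ satisfies the hypotheses of Theorem~\ref{thm:criterion}, and $P_i,\gamma_i$ are as in Proposition~\ref{prop:planes}.

\begin{prop}\label{prop:wsp}
The manifold $X$ has the weak splitting property.
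\end{prop}

\begin{proof}
Let $D_\pm$ span the isotropic lines of $P_{1,\R}$, and let $\lambda$ be the multiplier of $\gamma_1$. As $\gamma_1$ is a ring automorphism, it multiplies $D_\pm^{n+1}\in\CH^{n+1}(X)_\C$ by $\lambda^{\pm(n+1)}$. Proposition~\ref{prop:log} forces $D_\pm^{n+1}=0$. If $\rho=2$, we conclude by (P2).

Suppose that $\rho\ge3$. The kernel $I$ of $\Sym^{n+1}N_\C\to\CH^{n+1}(X)_\C$ is stable under each $\gamma_i$. On $\Sym^{n+1}N_\C$, the operators $\gamma_i$ and $\xi_{P_i}$ are diagonalizable with the same eigenspaces. So $I$ is stable under each $\xi_{P_i}$, and hence under $\m_\C$. The $(n+1)$st powers of isotropic vectors span the space of harmonic tensors, which is an irreducible $\m_\C$-module. It meets $I$ nontrivially, so it is contained in $I$. Again (P2) applies.
\end{proof}

\begin{setup}\label{setup:B}
From now on, assume that $X$ satisfies the Lefschetz standard conjecture. The ideal $\cl(\sK)$ of $\cl(\sA)$ contains $L_a$ for $a\in N$. For ample $a$, it therefore contains $\theta=[L_a,\Lambda_a]$ and $\Lambda_a=-\frac12[\theta,\Lambda_a]$. Thus $\g\subset\cl(\sK)$.

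Let $\sB\subset\sK$ be the algebra generated by the $e_a$, the $\gamma_i-1$, and homogeneous lifts of a homogeneous basis of $\g$. Put $\sJ=\sB\cap\ker(\cl)$. By Lemma~\ref{lem:finite}, $\sB$ is a finite-dimensional graded algebra and $\sJ$ is a nilpotent graded ideal. We regard $\g$ as a Lie subalgebra of $\sB/\sJ$.
\end{setup}

\begin{lem}\label{lem:levi}
There is a Lie subalgebra $\fl\subset\sB_0$ which maps isomorphically onto $\m$, acts semisimply on $\sB$ by commutators, and satisfies $[x,e_a]=e_{\cl(x)a}$ for all $x\in\fl$ and $a\in N$.
\end{lem}

\begin{proof}
Consider the Lie algebra
\[
\widetilde\m=\{x\in\sB_0\mid \cl(x)\in\m\ \text{and}\ [x,e_a]=e_{\cl(x)a}\ \text{for all }a\in N\}.
\]
It is defined by linear conditions over $\Q$. By Proposition~\ref{prop:log}, $\widetilde\m_\C$ contains the elements $x_{\gamma_i}$, which map to the generators $\xi_{P_i}$ of $\m_\C$. So $\widetilde\m\to\m$ is surjective.

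If $\rho\ge3$, then $\m$ is semisimple. Levi's theorem gives a section, and Weyl's theorem gives the semisimplicity of its action. If $\rho=2$, lift a generator of $\m$ to $x\in\widetilde\m$, and let $x_s\in\sB_0$ be the semisimple part of $x$. The generator acts semisimply on cohomology and on $N$. Hence $\cl(x_s)=\cl(x)$, and $\operatorname{ad}x_s=(\operatorname{ad}x)_s$ agrees with $\operatorname{ad}x$ on the $e_a$. Take $\fl=\Q x_s$.
\end{proof}

\begin{lem}\label{lem:kostant}
For every finite-dimensional $\g$-module $V$, we have $H^1(\n,V)^{\m}=0$.
\end{lem}

\begin{proof}
Extend scalars to $\C$. Since $\g\simeq\so_{\rho+2}$ is semisimple, we may assume that $V$ is irreducible. Choose a Borel subalgebra containing $\n$. Use the standard coordinates $\varepsilon_0,\varepsilon_1,\dots$ on the Cartan subalgebra, with $\varepsilon_1,\varepsilon_2,\dots$ those of $\m$. Let $\mu=(\mu_0,\mu_1,\dots)$ be the highest weight of $V$; then $\mu_0\ge0$.

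By Kostant's theorem \cite[Theorem~5.14]{Kos61}, $H^1(\n,V)$ is the sum of the irreducible $\g_0$-modules with highest weights
\[
\mu-(\langle\mu,\alpha^\vee\rangle+1)\alpha,
\]
where $\alpha$ runs over the simple roots occurring in $\n$. For $\rho\ge3$, the only such root is $\varepsilon_0-\varepsilon_1$, and the coefficient of $\varepsilon_1$ in the corresponding weight is $\mu_0+1$. For $\rho=2$, the roots are $\varepsilon_0\mp\varepsilon_1$, and the coefficients are $\pm(\mu_0+1)$. None of these modules is trivial under $\m$.
\end{proof}

\begin{prop}[Lifting the Lie algebra]\label{prop:lift}
There is a graded homomorphism of Lie algebras $s\colon\g\to\sB$ such that $\cl\circ s$ is the inclusion and $s(L_a)=e_a$ for all $a\in N$.
\end{prop}

\begin{proof}
Let $\fl$ act on $\g$ through $\m$. Call a linear map \emph{admissible} if it preserves degrees and is $\fl$-equivariant. All spaces below are semisimple graded $\fl$-modules. Consequently admissible maps lift along admissible surjections, and an admissible coboundary is the differential of an admissible cochain.

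We construct admissible Lie homomorphisms $s_k\colon\g\to\sB/\sJ^k$, each lifting the previous one, with $s_k(L_a)=e_a$. Let $s_1$ be the inclusion, and suppose $s_k$ is given. The space $V=\sJ^k/\sJ^{k+1}$ is a bimodule over $\sB/\sJ$, and so a $\g$-module under the commutator. The action of $\fl$ on $V$ coincides with that of $\m\subset\g$. Also, $V$ has square zero in $\sB/\sJ^{k+1}$.

Choose an admissible linear lift $\sigma\colon\g\to\sB/\sJ^{k+1}$ of $s_k$. The map
\[
(y,z)\longmapsto[\sigma y,\sigma z]-\sigma[y,z]
\]
is an admissible $2$-cocycle with values in $V$. By Whitehead's lemma it is the differential of an admissible cochain. Subtracting this cochain, we may assume that $\sigma$ is a Lie homomorphism.

Define $\delta\colon\n\to V$ by $\delta(L_a)=e_a-\sigma(L_a)$. It is admissible by Lemma~\ref{lem:levi}. The $e_a$ commute with one another, as do the $\sigma(L_a)$. Therefore
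\[
L_a\cdot\delta(L_b)=L_b\cdot\delta(L_a),
\]
and $\delta$ is an $\m$-invariant $1$-cocycle. By Lemma~\ref{lem:kostant}, there is an $\fl$-invariant $v\in V$ of degree zero with $\delta(L_a)=L_a\cdot v$. Then $s_{k+1}(y)=\sigma(y)+y\cdot v$ is an admissible Lie homomorphism, and $s_{k+1}(L_a)=e_a$.

Since $\sJ$ is nilpotent, we may take $s=s_k$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Weak splitting is Proposition~\ref{prop:wsp}, and statement (1) is Proposition~\ref{prop:lift}.

Through $s$, the Lie algebra $\g$ acts by left multiplication on the finite-dimensional algebra $\Q\cdot1+\sB$. Hence $s(\theta)$ is semisimple with integer eigenvalues. Let $\pi_i\in\Q[s(\theta)]$ be its projector for the eigenvalue $i-2n$. These are orthogonal idempotents with sum $1$, and they lift the K\"unneth projectors.

For $i\neq2n$ we have $\pi_i\in\sB$. If $i\notin[0,4n]$, then $\pi_i\in\sJ$, so $\pi_i=0$. For the remaining $i\ne 2n$, the identity of $\h^i(X)=(X,\pi_i)$ factors through a finite-dimensional motive, so $\h^i(X)$ is finite-dimensional. The relation $[s(\theta),e_a]=2e_a$ gives $e_a\pi_i=\pi_{i+2}e_a$. This proves (2).

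If $q(a)\neq0$, then $(e_a,s(\theta),s(\Lambda_a))$ is an $\mathfrak{sl}_2$-triple. On a finite-dimensional module, $e_a^k$ maps the space of weight $-k$ bijectively onto that of weight $k$. The inverse is $s(\Lambda_a)^k$ times a polynomial in the Casimir element. Applied to $\Q\cdot1+\sB$, this gives an inverse in $\sA_{-k}$, and proves (3).
\end{proof}

\section{O'Grady sixfolds}\label{sec:og6}

Let $A$ be an abelian surface, and let $v=2v_0$, where $v_0$ is a primitive effective Mukai vector of square $2$. For a $v$-generic polarization, let $K_v(A)$ be the Albanese fiber of the moduli space of semistable sheaves. A \emph{singular OG6 variety} is a locally trivial deformation $K$ of $K_v(A)$. Blowing up its reduced singular locus $\Sigma$ gives a crepant resolution $\widetilde K\to K$. When $K$ is projective, $\widetilde K$ is what we have called an OG6-resolution. These varieties are studied in \cite{FF25}.

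\begin{prop}\label{prop:og6}
If $K$ is a projective singular OG6 variety, then $\widetilde K\to K$ is a divisorial contraction. Its exceptional divisor is the image of a smooth projective variety with finite-dimensional motive.
\end{prop}

\begin{proof}
We first recall the case $K=K_v(A)$ from \cite{Rap07,MRS18}; see also \cite[\S2]{Flo23}. The exceptional locus $E$ is a prime divisor, and $H^2(\widetilde K,\Q)=H^2(K,\Q)\oplus\Q E$. One has $\Sigma\simeq B/{\pm1}$ with $B=A\times\widehat A$.

Let $\overline K$ be the blow-up of $K$ at the $256$ singular points of $\Sigma$. The strict transform $\overline\Sigma$ of $\Sigma$ is the smooth variety $(\operatorname{Bl}_{B[2]}B)/{\pm1}$, and $\overline K$ has transversal $A_1$-singularities along it. The blow-up $\widehat K$ of $\overline K$ along $\overline\Sigma$ maps to $\widetilde K$. Its exceptional divisor $\widehat\Sigma$ is a smooth $\PP^1$-fibration over $\overline\Sigma$, and it maps onto $E$.

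The centers of these blow-ups are determined by the local analytic structure of $K$. So the whole construction extends over any locally trivial deformation. The double cover of $\overline\Sigma$ branched along the $256$ exceptional divisors extends as well, and it remains the blow-up of a four-dimensional complex torus $B$ at $256$ points. When $K$ is projective, so is $B$; compare \cite{FF25}.

With rational coefficients,
\[
\h(\widehat\Sigma)\simeq\h(\overline\Sigma)\oplus\h(\overline\Sigma)(-1),
\]
and $\h(\overline\Sigma)$ is a summand of the sum of $\h(B)$ and finitely many Tate motives. Motives of abelian varieties are finite-dimensional \cite{Kim05}, so $\h(\widehat\Sigma)$ is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:og6}]
A birational map between projective hyper-K\"ahler manifolds induces an isomorphism between the algebras $\h(X)$ \cite{Rie14,FV20}. All the assertions are preserved by such an isomorphism. We may therefore assume that $X=\widetilde K$. In particular $\rho\geq2$.

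If $N$ is a hyperbolic plane, then $X$ has a rational Lagrangian fibration, and (1) holds by \cite{MR21,Rie16}.

Otherwise, Proposition~\ref{prop:og6} shows that $X$ satisfies hypothesis (a) of Theorem~\ref{thm:criterion}, which gives (1). By \cite{FF25}, the Hodge conjecture holds for all powers of $X$. Applied to $X\times X$, it gives the Lefschetz standard conjecture for $X$. Statement (2) now follows from the second part of Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
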